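\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dvg}{div}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
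\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The closures of the coadjoint orbits of connections with symplectic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Hermitian line bundle over a closed manifold of dimension $2n\geq 4$. Fine showed that a moment map embeds each component of the space $\s$ of unitary connections with symplectic curvature as a coadjoint orbit of the identity component of the group of bundle isometries. We sharpen this theorem by finding exactly when the image of $\s$ is closed, and what the closures of the orbits are when it is not. In the $C^\alpha$ topology with $\alpha>1-1/n$ the image is closed. For $\alpha\leq 1-1/n$, endpoint included, every one of the orbits is dense among all positive elements of the smooth dual with the same total volume. In fact any connection is a $C^{1-1/n}$ limit of connections whose curvatures are symplectic, lie in a prescribed isotopy class and have a prescribed volume form. It follows that the orbits all have the same weak-$*$ closure, which is convex, and that no $C^{1-1/n}$-continuous Casimir function can tell them apart.
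\end{abstract}

\section{Introduction}

Fix a closed connected manifold $M$ of dimension $2n\geq 4$ and a Hermitian line bundle $L\to M$. Denote by $\s$ the set of unitary connections $A$ such that $\omega_A=\frac{i}{2\pi}F_A$ is symplectic. We suppose that $\s$ is non-empty and orient $M$ so that $V=\frac{1}{n!}\int_M c_1(L)^n$ is positive. Let $\G$ be the group of isometries of $L$ covering arbitrary diffeomorphisms of $M$, let $\G_0$ be its identity component and let $\T=\Map(M,S^1)$ be the gauge group. The main theorem of Fine's article \cite{fine} states that $\s$ has a $\G$-invariant symplectic form, that
\[
\langle\mu(A),\eta\rangle=\frac{1}{n!}\int_M A(\eta)\,\omega_A^n,\qquad \eta\in\Lie(\G),
\]
defines an equivariant moment map, and that $\mu$ identifies each component of $\s$ with a coadjoint orbit of $\G_0$.

That theorem leaves open how the orbits lie inside $\Lie(\G)^*$. They are all contained in the convex set $\cP$ of functionals $\eta\mapsto\int_M A(\eta)\,\theta$, where $A$ is \emph{any} unitary connection and $\theta$ is \emph{any} positive volume form of total volume $V$. Our main result is the following sharp form of the embedding statement. (All connections and forms in this article are smooth, and components of $\s$ are taken in the $C^\infty$ topology. H\"older norms serve only to measure distances.)

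\begin{theorem}\label{main}
Let $0\leq\alpha<1$.
\begin{itemize}
\item If $\alpha\leq 1-1/n$, then $\mu$ embeds each component of $\s$ as a coadjoint orbit which is $C^\alpha$-dense in $\cP$.
\item If $\alpha>1-1/n$, then $\mu(\s)$ is $C^\alpha$-closed and nowhere dense in $\cP$.
\item Each of these orbits has the same weak-$*$ closure in $\Lie(\G)^*$. It is the convex set of all functionals whose restriction to $\Lie(\T)=C^\infty(M,\R)$ is a positive measure of mass $V$.
\end{itemize}
\end{theorem}

The proof is given in \S\ref{closures}. The substance lies in the first item, which we deduce from a more precise approximation theorem.

\begin{theorem}\label{approximation}
Let $A$ be a unitary connection for which $\omega_A^{n-1}$ is nowhere zero, let $B$ be any unitary connection and let $\theta$ be any volume form. There are $g_k\in\G_0$ such that $g_k^*A\to B$ in $C^{1-1/n}$. The diffeomorphisms of $M$ covered by the $g_k$ can be taken to preserve $\theta$ and to converge uniformly to the identity.
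\end{theorem}

Thus one can fix both the isotopy class and the volume form of a symplectic structure and still approximate every connection. Fine suggested in \cite{fine} that the problem of distinguishing isotopy classes of symplectic forms might be attacked by distinguishing the corresponding coadjoint orbits. We explain in \S\ref{casimirs} that an invariant which does this cannot be $C^{1-1/n}$-continuous.

In \S\ref{density} we reduce Theorem \ref{approximation} to a statement about 1-forms on a cube. That statement is proved in \S\ref{local}, by means of rapidly oscillating diffeomorphisms of triangular type.

Related moment maps and coadjoint orbits have been studied since \cite{fine}, for example in \cite{diez-ratiu, haller-vizman}, but we know of no earlier work on the closures of Fine's orbits. The closest analytic results are those of Brezis and Nguyen \cite{bn1,bn2}. They show that the Jacobian of a map in $n$ variables passes to the limit under $C^\alpha$ convergence when $\alpha>1-1/n$, and that this fails at the endpoint. The second item of Theorem \ref{main} is a routine variant of their positive result (see also \cite{zust}), and we borrow from their counterexamples the use of a lacunary sum to reach the endpoint. Those counterexamples show that $A\mapsto\omega_A^n$ is discontinuous on the space of all connections. Here the approximating curvatures must in addition be non-degenerate, isotopic to one another and of fixed volume form. The other ideas we take from elsewhere are the oscillations of Nash \cite{nash}, Gromov's convex integration \cite{gromov} and Moser's method \cite{moser}. Oscillating volume-preserving diffeomorphisms have also been used recently in three-dimensional fluid dynamics \cite{epp,giardi-szekelyhidi}.

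\section{The closures of the orbits}\label{closures}

Let $p\colon P\to M$ be the circle bundle of $L$, with fibre coordinate $\vartheta\in\R/\Z$. We normalise so that a connection is a real invariant 1-form $A$ on $P$ with $A(\del_\vartheta)=1$ and $\diff A=p^*\omega_A$. Two connections then differ by a real 1-form on $M$.

The Lie algebra of $\G$ consists of the invariant vector fields on $P$, that is, the sections of $TP/S^1\to M$. We write $\Lie(\G)^*$ for its continuous dual. This contains the smooth sections of $(TP/S^1)^*\otimes\Lambda^{2n}T^*M$, and $\cP$ is the set of those sections whose value on $\del_\vartheta$ is a positive volume form of total volume $V$. In particular $\cP$ is convex. Each of its elements is uniquely of the form $A\otimes\theta$, and $C^\alpha$ convergence in $\cP$ is equivalent to $C^\alpha$ convergence of both $A$ and $\theta$. In this notation,
\begin{equation}\label{image}
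\mu(\s)=\{A\otimes\theta\in\cP : \omega_A^n=n!\,\theta\}.
\end{equation}

\subsection{Closedness above the critical exponent}

The following lemma is proved by a standard mollification argument; compare \cite{bn2,zust}.

\begin{lemma}\label{rigidity}
Let $1\leq k\leq n$ and $1-1/k<\alpha<1$. If $A_j\to A$ in $C^\alpha$, then $\omega_{A_j}^k\to\omega_A^k$ as currents.
\end{lemma}

\begin{proof}
The statement is local, so we may replace connections by compactly supported 1-forms $a$ on $\R^{2n}$. Let $a_s$ be the mollification of $a$ at scale $s$. Then $|\del_s a_s|+|\diff a_s|\leq C\|a\|_{C^\alpha}s^{\alpha-1}$. For a test form $\varphi$, Stokes' theorem gives
\[
\left|\frac{\diff}{\diff s}\int\varphi\wedge(\diff a_s)^k\right|
=k\left|\int\diff\varphi\wedge\del_sa_s\wedge(\diff a_s)^{k-1}\right|
\leq C_\varphi\|a\|_{C^\alpha}^k\,s^{-k(1-\alpha)}.
\]
This is integrable at $s=0$. Hence $\int\varphi\wedge(\diff a_s)^k$ tends to $\int\varphi\wedge(\diff a)^k$ uniformly on $C^\alpha$-bounded sets. For fixed $s>0$ the first integral is a $C^0$-continuous function of $a$, and the lemma follows.
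\end{proof}

Taking $k=n$, we see that the equation in (\ref{image}) is preserved under $C^\alpha$ limits when $\alpha>1-1/n$. So $\mu(\s)$ is closed in $\cP$. It has no interior, because $\theta$ can be perturbed with $A$ held fixed. This proves the second item of Theorem \ref{main}.

\subsection{Density at the critical exponent}\label{density}

From now on we put
\[
m=n-1,\qquad \alpha=m/n,
\]
and use coordinates $z=(x_0,\dots,x_m,y_0,\dots,y_m)$ on $\R^{2n}$. Given an open cube $Q\subset\R^{2n}$, let $\cD$ be the group of diffeomorphisms joined to the identity by an isotopy compactly supported in $Q$. For 1-forms, we write $\beta\equiv\beta'$ when $\beta-\beta'=\diff S$ with $S\in C^\infty_c(Q)$. The next proposition is proved in \S\ref{local}.

\begin{proposition}\label{local_model}
Let $H$ be a smooth function and $\theta$ a volume form on $\R^{2n}$, let $h\in C_c^\infty(Q)$ and put
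\begin{equation}\label{normal_form}
a=H\,\diff x_0+\sum_{i=1}^m y_i\,\diff x_i.
\end{equation}
There exist $\Phi\in\cD$ and a 1-form $b$ compactly supported in $Q$, with $\|\Phi-\id\|_{C^0}$ and $\|b\|_{C^\alpha}$ arbitrarily small, such that
\[
\Phi^*\theta=\theta,\qquad \Phi^*a\equiv a+h\,\diff x_0+b.
\]
\end{proposition}

Fix a volume form $\theta$ on $M$. We write $A\leadsto B$ if the conclusion of Theorem \ref{approximation} holds for the pair $A,B$. For fixed $A$ the set of such $B$ is $C^\alpha$-closed. The relation is also transitive. Indeed, if $A\leadsto A'\leadsto A''$, first choose $g'$ with $g'^*A'$ close to $A''$. Since $g'$ acts continuously in $C^\alpha$, we can then choose $g$ with $g^*A$ so close to $A'$ that $g'^*g^*A$ is close to $A''$.

\begin{lemma}\label{one_term}
Let $t,h\in C^\infty(M,\R)$ and suppose that $\diff t\wedge\omega_A^m$ is nowhere zero on $\supp h$. Then $A\leadsto A+h\,\diff t$.
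\end{lemma}

\begin{proof}
For a function $k$, the closed form $\omega'=\omega_A+\diff k\wedge\diff t$ satisfies
\[
\omega'^n=\omega_A^n+n\,\diff k\wedge\diff t\wedge\omega_A^m.
\]
So near any point of $\supp h$ we can choose $k$ to make $\omega'$ symplectic. A function with non-zero differential can be taken as one of a system of Darboux coordinates \cite[\S43]{arnold}. Hence, locally, $\omega'=\sum_{i=0}^m\diff y_i\wedge\diff x_i$ with $x_0=t$. It follows that, in a suitable trivialisation near the closure of a small cube $Q$, we have $A=\diff\vartheta+a$, where $a$ is given by (\ref{normal_form}) with $H=y_0-k$.

Suppose first that $h$ is supported in $Q$. Proposition \ref{local_model} gives $\Phi^*a=a+h\,\diff t+b+\diff S$. The map $g(z,\vartheta)=(\Phi(z),\vartheta-S(z))$ extends by the identity to an element of $\G_0$, and $g^*A=A+h\,\diff t+b$, as required.

In general, use a partition of unity to split $h$ into finitely many pieces supported in such cubes. Adding a multiple of $\diff t$ to $A$ alters only the function $H$ in each cube. So the pieces can be added one after another.
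\end{proof}

Let $\cR$ be the set of connections for which $\omega_A^m$ is nowhere zero. It is $C^1$-open and contains $\s$.

\begin{lemma}\label{paths}
If $A$ and $B$ are joined by a smooth path in $\cR$, then $A\leadsto B$.
\end{lemma}

\begin{proof}
Fix $A_*\in\cR$. At each point, the covectors whose product with $\omega_{A_*}^m$ is non-zero form a non-empty open set, which therefore contains a basis. Using charts adapted to such bases and a partition of unity, we find finitely many functions $t_l$ and vector fields $v_l$ on $M$ with two properties: every 1-form $c$ equals $\sum_l c(v_l)\,\diff t_l$, and $\diff t_l\wedge\omega_{A_*}^m$ is nowhere zero on $\supp v_l$.

The second property persists for connections $C^1$-close to $A_*$. In particular, if $A'$ and $A''$ are close enough to $A_*$, it holds for all of the partial sums
\[
A'+\sum_{l\leq j}(A''-A')(v_l)\,\diff t_l.
\]
By Lemma \ref{one_term}, $A'\leadsto A''$. Now cover the given path by finitely many such neighbourhoods and use transitivity.
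\end{proof}

It remains to show that each path component of $\cR$ is $C^\alpha$-dense. The condition defining $\cR$, unlike that defining $\s$, is ample in Gromov's sense; McDuff \cite{mcduff-convex} used the analogous fact in odd dimensions. We run the usual argument in order to obtain H\"older rather than uniform approximation. It relies on the basic lemma of convex integration \cite{gromov}, of which we need the following case \cite[Proposition 3.1]{mvdn}.

\begin{quote}
Let $E,F$ be finite-dimensional vector spaces, $K\subset E$ a compact set and $\Omega\subset E\times F$ an open set, each of whose slices $\Omega_e$ is connected and has convex hull $F$. Suppose that there is a smooth map $\beta\colon E\to F$, vanishing near $K$, with $\beta(e)\in\Omega_e$ for all $e$. Then there is a smooth map $\gamma\colon E\times\R/\Z\to F$, vanishing for $e$ near $K$, such that each loop $\gamma(e,\cdot)$ lies in $\Omega_e$ and has mean zero.
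\end{quote}

\begin{lemma}\label{ample}
Let $A\in\cR$ and let $B$ be any connection. There is a smooth path in $\cR$ from $A$ to a connection arbitrarily $C^\alpha$-close to $B$.
\end{lemma}

\begin{proof}
Write $B-A=\sum_{j=1}^J h_j\,\diff t_j$, where $h_j$ is compactly supported in a chart diffeomorphic to $\R^{2n}$. For $l=1,\dots,J+1$ we construct a smooth path $A_\tau$ and a smooth function $r(\tau)$, $0\leq\tau\leq1$, with $A_0=A$, $r(0)=0$ and $A_1$ arbitrarily $C^\alpha$-close to $B$, such that
\[
\sigma_\tau=\omega_{A_\tau}+r(\tau)\sum_{j\geq l}\diff t_j\wedge\diff h_j
\]
has nowhere zero $m$th power. The case $l=J+1$ is the lemma. For $l=1$ take $A_\tau=A+\tau(B-A)$ and $r(\tau)=\tau$, so that $\sigma_\tau=\omega_A$.

Suppose the construction has been made for $l$. After reparametrising, we may assume that $A_\tau$ and $r$ are defined for all $\tau\in\R$ and are constant near $\tau=0$. Work in the chart containing $\supp h_l$ and put
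\begin{gather*}
\beta=r(\tau)\,\diff h_l,\qquad \sigma'=\sigma_\tau-\diff t_l\wedge\beta,\\
\Omega_{(z,\tau)}=\{\gamma\in(\R^{2n})^*:(\sigma'+\diff t_l\wedge\gamma)^m\neq0\}.
\end{gather*}
By hypothesis, $\beta(z,\tau)\in\Omega_{(z,\tau)}$. The expression
\[
(\sigma'+\diff t_l\wedge\gamma)^m=\sigma'^m+m\,\diff t_l\wedge\gamma\wedge\sigma'^{m-1}
\]
is affine in $\gamma$. If $\diff t_l\wedge\sigma'^{m-1}=0$, it is a non-zero constant. Otherwise the kernel of its linear part has dimension at most $2m-1=2n-3$, since a non-zero form of degree $2m-1$ is divisible by at most $2m-1$ independent covectors. So the complement of $\Omega_{(z,\tau)}$ is empty or is an affine subspace of codimension at least three.

Choose a closed ball $D$ containing $\supp h_l$ in its interior, and apply the quoted result with $K=(\del D\times[0,1])\cup(D\times\{0\})$. The primitive $\Gamma(z,\tau,s)=\int_0^s\gamma(z,\tau,s')\,\diff s'$ is periodic in $s$. Add to $A_\tau$ the 1-form equal to $\lambda^{-1}\Gamma(z,\tau,\lambda t_l)$ on $D$ and to zero elsewhere. This form vanishes for $\tau=0$ and has $C^\alpha$ norm $O(\lambda^{\alpha-1})$. Its exterior derivative on $D$ is $\diff t_l\wedge\gamma(z,\tau,\lambda t_l)+O(\lambda^{-1})$. By compactness of $D\times[0,1]\times\R/\Z$, the new path satisfies the conditions for $l+1$ once $\lambda$ is large.
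\end{proof}

Lemmas \ref{paths} and \ref{ample} together prove Theorem \ref{approximation}.

To deduce the first item of Theorem \ref{main}, it is enough to treat the exponent $1-1/n$. Take a component of $\s$ and a point $B\otimes\theta\in\cP$. By Moser's theorem \cite{moser}, any two volume forms of total volume $V$ are related by an isotopy. Isotopies lift to $\G_0$, so the component contains a connection $A$ with $\omega_A^n/n!=\theta$. The connections $g_k^*A$ of Theorem \ref{approximation} lie in the same component and have the same volume form. Hence
\[
\mu(g_k^*A)=g_k^*A\otimes\theta\to B\otimes\theta
\quad\text{in } C^{1-1/n}.
\]

\begin{remark}
Some hypothesis on the rank of $\omega_A$ is needed in Theorem \ref{approximation}. If $\omega_A^{n-1}$ vanishes identically then, by Lemma \ref{rigidity} with $k=n-1$, the same holds for every $C^{1-1/n}$ limit of pull-backs of $A$. The assumption $n\geq2$ in Theorem \ref{main} is needed too: on a surface the equation in (\ref{image}) is linear, so $\mu(\s)$ is already $C^0$-closed.
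\end{remark}

\begin{remark}
Integrality of the symplectic class plays no part in the argument. Given any symplectic form $\omega$ on $M$, replace connections by 1-forms $a$, with ``curvature'' $\omega+\diff a$. Replace $\G_0$ by the affine maps $a\mapsto\phi^*a+c$, where $\phi\in\Diff_0(M)$ and $\diff c=\phi^*\omega-\omega$. The same proof shows that for every 1-form $a$ there are $\phi_k\in\Diff_0(M)$, preserving $\omega^n$ and converging uniformly to the identity, with $\phi_k^*\omega=\omega+\diff a_k$ and $a_k\to a$ in $C^{1-1/n}$.
\end{remark}

\subsection{Weak closures and Casimir functions}\label{casimirs}

We now prove the third item of Theorem \ref{main}. The set described there is
\[
\mathcal K=\{\ell\in\Lie(\G)^*:\ell(f\del_\vartheta)\leq V\max f\text{ for all }f\in C^\infty(M,\R)\}.
\]
It is weak-$*$ closed and contains $\cP$. By the first item, it suffices to show that $\cP$ is weak-$*$ dense in $\mathcal K$. If $\ell\in\mathcal K$ were not in the closure of the convex set $\cP$, the Hahn--Banach theorem would give $\eta\in\Lie(\G)$ with
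\[
\ell(\eta)>\sup_{A\otimes\theta\in\cP}\int_MA(\eta)\,\theta.
\]
Since any 1-form can be added to $A$, the supremum is finite only if $p_*\eta=0$. Then $\eta=f\del_\vartheta$ and the supremum is $V\max f$, a contradiction.

The next statement is immediate from the density proved in \S\ref{density}.

\begin{corollary}
A $\G_0$-invariant map from $\cP$ to a Hausdorff space which is continuous in $C^{1-1/n}$ is constant. The same is true of a $\G_0$-invariant map on $\s$, even if it is assumed to be $C^{1-1/n}$-continuous only on a single non-empty level set of $A\mapsto\omega_A^n$.
\end{corollary}

There can be distinct orbits to separate: McDuff \cite{mcduff-examples} found cohomologous symplectic forms on $S^2\times S^2\times T^2$ which are not isotopic. The corollary may be compared with the theorem of \cite{ept} that helicity is essentially the only regular integral invariant of exact divergence-free fields in dimension three. The proof there is quite different and uses the derivative of the invariant.

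\subsection{Further questions}

For exponents strictly between $1-1/n$ and $1$, Theorem \ref{main} shows that the closure of one of Fine's orbits is a union of such orbits. We do not know whether this union can contain more than one. In the $C^1$ topology it cannot, since the components of $\s$ are $C^1$-open. An answer in the intermediate range would say how much regularity is needed to detect the isotopy class of a symplectic form.

\section{Moving a connection with the volume form fixed}\label{local}

This section is devoted to Proposition \ref{local_model}. We keep its notation and put $K=\supp h$. We use a small parameter $\eps$ and a frequency $\lambda=\eps^{-n}$, so that
\[
\eps^m=\lambda^{-\alpha},\qquad \eps^m\lambda=\eps^{-1}.
\]

The construction is motivated by the following calculation. In (\ref{normal_form}), replace $x_i$ by $x_i+\eps^mf(\lambda x_{i-1})$ and $y_i$ by $y_i+Z_i$, for $1\leq i\leq m$, with $f$ periodic. Where $f'=1$, this produces the term
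\[
\sum_{i=1}^mZ_i\,(\diff x_i+\eps^{-1}\diff x_{i-1}).
\]
If $Z_i=-(-\eps)^ih$, the sum telescopes to $h\,\diff x_0\pm\eps^mh\,\diff x_m$. So we gain $h\,\diff x_0$ at the price of errors of size $\lambda^{-\alpha}$ and frequency $\lambda$. To turn this into a proof we must deal with the region where $f'\neq1$ and with the change in $H$ (\S\S\ref{linear}--\ref{triangular}), restore the volume form (\S\ref{volume}), and make the errors small in $C^\alpha$ rather than merely bounded (\S\ref{summation}).

\subsection{A linear equation in the fast variables}\label{linear}

Let $\xi=(\xi_0,\dots,\xi_{m-1})\in(\R/\Z)^m$. A function of $(z,\xi)$ determines a function of $z$ through the substitution $\xi_j=\lambda x_j$. We write $\cO(\eps^r)$ for a function or tensor obtained in this way from $\eps^rF(z,\xi,\eps)$, where $F$ is smooth up to and including $\eps=0$ and vanishes for $z$ outside a fixed compact subset of $Q$. Such a term has $C^k$ norm $O(\eps^r\lambda^k)$. We split $\diff=\diff'+\diff''$, where $\diff'$ involves $x_0,\dots,x_{m-1}$ and $\diff''$ involves $x_m,y_0,\dots,y_m$. Notice that $\diff''\cO(\eps^r)=\cO(\eps^r)$.

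Let $I=[0,\frac12]\subset\R/\Z$. Fix smooth functions $f,\kappa$ on $\R/\Z$ such that $f'=1$ on $I$, $\supp\kappa\subset I$ and $\int\kappa=1$. For functions $W=(W_1,\dots,W_m)$ and $\Sigma$ of $(z,\xi)$, put
\[
\cL(W,\Sigma)=\sum_{j=0}^{m-1}\left(f'(\xi_j)W_{j+1}-\del_{\xi_j}\Sigma\right)\diff x_j.
\]
Because $f'$ has zeros, we cannot solve $\cL(W,\Sigma)=\beta$ simply by dividing. The following spaces provide enough right-hand sides for which there is a solution.

\begin{definition}
For $0\leq l\leq m$, let $\cE_l$ be the space of smooth functions $G(z,\xi)$ which are independent of $\xi_j$ for all $j>l$, and which vanish unless $z\in K$ and $\xi_0,\dots,\xi_{l-1}\in I$. Put $\cB_j=\cE_j+\dots+\cE_m$.
\end{definition}

We have $\cB_0\supset\dots\supset\cB_m$, and each $\cB_j$ is preserved by multiplication by smooth functions of $z$. Since $\cE_l\cdot\cE_{l'}\subset\cE_{\max(l,l')}$, the space $\cB_0$ is closed under products.

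\begin{lemma}\label{solve}
Let $0\leq j<m$.
\begin{enumerate}
\item If $G\in\cB_j$, then $\cL(W,\Sigma)=G\,\diff x_j$ has a solution with $W_i\in\cB_i$ for all $i$ and $W_i=0$ for $i>j+1$. If $G\in\cE_j$ is independent of $\xi_j$, one can take $W_{j+1}=\kappa(\xi_j)G$.
\item If $G(z)$ is supported in $K$ and $0\leq i<m$, then $\cL(W,\Sigma)=G(z)f(\xi_i)\,\diff x_j$ has a solution.
\end{enumerate}
In both cases $W$ and $\Sigma$ are smooth and vanish for $z\notin K$.
\end{lemma}

\begin{proof}
Components not mentioned are taken to be zero. For the first part it is enough to treat $G\in\cE_l$ with $l\geq j$. If $l>j$, then $f'(\xi_j)=1$ on the support of $G$ and we take $W_{j+1}=G$. If $l=j$, let $\bar G$ be the mean of $G$ over $\xi_j$ and put
\[
\Sigma=\int_0^{\xi_j}(\kappa\bar G-G)\,\diff\xi_j,\qquad
W_{j+1}=\kappa(\xi_j)\bar G,\qquad
W_{k+1}=\del_{\xi_k}\Sigma\quad(k<j).
\]
The function $\Sigma$ is periodic and lies in $\cE_j$. Moreover, $W_{j+1}\in\cE_{j+1}$, and $W_{k+1}\in\cE_j\subset\cB_{k+1}$ for $k<j$. The $\diff x_j$ component of $\cL(W,\Sigma)$ is $G$. For $k<j$ the $\diff x_k$ component vanishes, because $f'(\xi_k)=1$ on the support of $\Sigma$. For $k>j$ it vanishes because $\Sigma$ is independent of $\xi_k$.

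For the second part, choose a periodic function $s$ with $s'=\kappa-1$ and let $e_1,\dots,e_m$ be the standard basis of $\R^m$. Whether or not $i=j$, a solution is
\[
\Sigma=Gf(\xi_i)s(\xi_j),\qquad
W=Gs(\xi_j)\,e_{i+1}+Gf(\xi_i)\kappa(\xi_j)\,e_{j+1}.\qedhere
\]
\end{proof}

\subsection{Triangular diffeomorphisms}\label{triangular}

\begin{definition}
We call $\phi\in\cD$ \emph{triangular} if it has the form
\[
\phi=(x_0,X_1,\dots,X_m,y_0,Y_1,\dots,Y_m)
\]
where, for each $i$,
\begin{itemize}
\item $X_i=x_i+u_i(x_{i-1})$ on a neighbourhood of $K$, for some smooth $u_i\colon\R\to\R$;
\item $Y_i=y_i$ outside $K$;
\item $\sup|\diff''Y_i|<2$.
\end{itemize}
\end{definition}

The identity is triangular. The next lemma adds one layer of oscillations to a triangular diffeomorphism. It will be essential that the constant $C$ is independent of the layers already present.

\begin{lemma}\label{layer}
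There is a constant $C$, depending only on $n,Q,H,h,f$ and $\kappa$, with the following property. Let $\phi$ be triangular and $0<\delta\leq1$. For all sufficiently small $\eps$ there is a triangular $\phi_\eps$ such that
\begin{gather*}
\phi_\eps=\phi+\cO(\eps),\qquad \phi_\eps^*\theta=\phi^*\theta+\cO(\eps),\\
\phi_\eps^*a\equiv\phi^*a+\delta^nh\,\diff x_0+b_\eps,
\end{gather*}
where $b_\eps$ is compactly supported in $Q$ and
\begin{equation}\label{layer_bounds}
|b_\eps|\leq C\delta\lambda^{-\alpha},\qquad |Db_\eps|\leq C\delta\lambda^{1-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U\subset Q$ be an open neighbourhood of $K$ on which $X_i=x_i+u_i(x_{i-1})$ for all $i$. Choose $\zeta\in C_c^\infty(U,[0,1])$ equal to $1$ near $K$. Suppressing the unchanged coordinates $x_0,y_0$, we put $\phi_\eps=(X+R,Y+Z)$, where
\[
R_i=\delta\eps^m\zeta f(\xi_{i-1}),\qquad Z=\sum_{r=1}^{n}\eps^rZ^r(z,\xi).
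\]
We also use a function $\Sigma=\sum_{r=0}^m\eps^r\Sigma^r(z,\xi)$. The coefficients $Z^r$ and $\Sigma^r$ are chosen below; they vanish for $z\notin K$.

\medskip\noindent\emph{The change in $a$.}
We have
\begin{align*}
\phi_\eps^*a-\phi^*a={}&\sum_iZ_i\,\diff(X_i+R_i)+\sum_iY_i\,\diff R_i\\
&+\big(H(X+R,Y+Z)-H(X,Y)\big)\diff x_0.
\end{align*}
On $K$,
\[
\diff(X_i+R_i)=\diff x_i+\left(u_i'+\delta\eps^{-1}f'(\xi_{i-1})\right)\diff x_{i-1}.
\]
Furthermore, $Y_i\,\diff R_i\equiv-R_i\,\diff Y_i$ and $0\equiv\diff(\lambda^{-1}\Sigma)=\sum_j\del_{\xi_j}\Sigma\,\diff x_j+\cO(\eps^n)$. Therefore
\begin{equation}\label{split}
\phi_\eps^*a-\phi^*a-\delta^nh\,\diff x_0\equiv E+\Theta+\cO(\eps^n),
\end{equation}
where
\begin{align*}
E={}&\cL(\delta\eps^{-1}Z,\Sigma)-\delta^nh\,\diff x_0+\sum_{i=1}^{m-1}Z_i\,\diff x_i+\sum_{i=1}^mu_i'Z_i\,\diff x_{i-1}\\
&+\big(H(X,Y+Z)-H(X,Y)\big)\diff x_0-\sum_{i=1}^mR_i\,\diff'Y_i,\\
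\Theta={}&Z_m\,\diff x_m-\sum_{i=1}^mR_i\,\diff''Y_i+\big(H(X+R,Y+Z)-H(X,Y+Z)\big)\diff x_0.
\end{align*}

\medskip\noindent\emph{Making $E=\cO(\eps^n)$.}
The form $E$ involves only $\diff x_0,\dots,\diff x_{m-1}$. Regard $z,\xi,\eps$ as independent and expand it in powers of $\eps$. For $0\leq r\leq m$ the coefficient of $\eps^r$ is
\[
\cL(\delta Z^{r+1},\Sigma^r)+\sum_{j=0}^{m-1}E_j^r\,\diff x_j,
\]
where the $E^r_j$ are determined by $Z^1,\dots,Z^r$. We make these coefficients vanish in turn, in such a way that for $1\leq r\leq m$,
\begin{equation}\label{induction}
Z_i^r\in\cB_i,\qquad Z_i^r=0\text{ for }i>r,\qquad Z_r^r=(-1)^{r-1}\delta^{n-r}h\prod_{j<r}\kappa(\xi_j).
\end{equation}

For $r=0$ the equation is $\cL(\delta Z^1,\Sigma^0)=\delta^nh\,\diff x_0$. The first part of Lemma \ref{solve} solves it and gives (\ref{induction}) for $Z^1$.

Next let $1\leq r<m$ and suppose (\ref{induction}) holds up to $r$. The $R_i$ do not contribute at this order. For $j\geq1$ we have $E_j^r=Z_j^r+u_{j+1}'Z_{j+1}^r$. The function $E_0^r$ is a polynomial without constant term in the $Z_i^q$, $q\leq r$, whose coefficients are smooth functions of $z$. Hence $E_j^r\in\cB_j$ for all $j$, and $E_j^r=0$ for $j>r$. Also $E_r^r=Z_r^r$, which lies in $\cE_r$ and is independent of $\xi_r$. Apply the first part of Lemma \ref{solve} to each $-E_j^r\,\diff x_j$ with $j\leq r$ and add the solutions. Only $j=r$ contributes to $Z_{r+1}^{r+1}$, and it gives $\delta Z_{r+1}^{r+1}=-\kappa(\xi_r)Z_r^r$. So (\ref{induction}) holds for $r+1$.

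Finally, for $r=m$, the function $E_j^m$ is the sum of an element of $\cB_j$, as before, and the additional term
\[
-\delta\zeta\sum_{i=1}^mf(\xi_{i-1})\,\del_{x_j}Y_i.
\]
Each $\del_{x_j}Y_i$ is a function of $z$ supported in $K$. The two parts of Lemma \ref{solve} therefore provide $Z^n$ and $\Sigma^m$. By Taylor's theorem, $E=\cO(\eps^n)$.

\medskip\noindent\emph{The remaining error.}
Let $b_\eps$ be the right-hand side of (\ref{split}). By (\ref{induction}), we have $b_\eps=\delta\eps^m\Theta_0+\cO(\eps^{m+1})$, where
\[
\Theta_0=(-1)^{m-1}h\prod_{j<m}\kappa(\xi_j)\,\diff x_m
+\zeta\sum_{i=1}^mf(\xi_{i-1})\left((\del_{x_i}H)\circ\phi\;\diff x_0-\diff''Y_i\right).
\]
Since $|\diff''Y_i|<2$ and $0\leq\zeta\leq1$, both $\Theta_0$ and its first $\xi$-derivatives are bounded independently of $\phi$, $\zeta$ and $\delta$. The $z$-derivatives of $\Theta_0$ contribute only $O(\eps^m)=o(\eps^m\lambda)$ to $Db_\eps$. So (\ref{layer_bounds}) holds for small $\eps$, with $C$ as claimed.

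\medskip\noindent\emph{The Jacobian.}
Consider $\phi_{\eps,\tau}=(X+\tau R,Y+\tau Z)$ for $0\leq\tau\leq1$. Write $\del_x$ and $\del_y$ for the matrices of derivatives with respect to $x_1,\dots,x_m$ and $y_1,\dots,y_m$. Near $K$ we have $\del_y(X+\tau R)=0$, and outside $K$ we have $\del_x(Y+\tau Z)=0$. So at every point
\[
\det D\phi_{\eps,\tau}=\det\del_x(X+\tau R)\cdot\det\del_y(Y+\tau Z).
\]
The second factor is $\det\del_yY+\cO(\eps)$. The first equals $\det\del_xX$ outside $\supp\zeta$. On $U$ we have $\det\del_xX=1$ and
\[
\del_x(X+\tau R)=1+T+\cO(\eps^m),
\]
where the only non-zero entries of the $m\times m$ matrix $T$ are
\[
T_{i,i-1}=u_i'+\tau\delta\eps^{-1}\zeta f'(\xi_{i-1}),\qquad 2\leq i\leq m.
\]
Thus $\det(1+T)=1$ and $T^m=0$, so that $\eps^{m-1}(1+T)^{-1}$ is polynomial in $\eps$. Factoring out $1+T$ shows that $\det\del_x(X+\tau R)=1+\cO(\eps)$ on $U$. Altogether,
\[
\det D\phi_{\eps,\tau}=\det D\phi+\cO(\eps),
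\]
uniformly in $\tau$. In particular, $\phi_\eps^*\theta=\phi^*\theta+\cO(\eps)$.

For small $\eps$, each $\phi_{\eps,\tau}$ is therefore a local diffeomorphism of $\R^{2n}$ equal to the identity outside a fixed compact subset of $Q$. Being proper, it is a covering map and hence a diffeomorphism. So $\phi_\eps\in\cD$. It is triangular because $\zeta=1$ near $K$, $Z=0$ outside $K$ and $\diff''Z=\cO(\eps)$.
\end{proof}

\subsection{Restoring the volume form}\label{volume}

We correct the volume form by Moser's method, treating the fast and slow parts of the error separately.

\begin{lemma}\label{moser_lemma}
Let $\theta_0$ be a volume form on $\R^{2n}$ and let $\theta_\eps=\theta_0+\cO(\eps)$ satisfy $\int(\theta_\eps-\theta_0)=0$. For small $\eps$ there is $\chi_\eps\in\cD$ with
\[
\chi_\eps^*\theta_\eps=\theta_0,\qquad\|\chi_\eps-\id\|_{C^1}=O(\eps),\qquad\|D^2\chi_\eps\|_{C^0}=O(\eps\lambda).
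\]
Moreover, for each fixed 1-form $\beta$ we have $\chi_\eps^*\beta\equiv\beta+e_\eps$, with $e_\eps$ compactly supported in $Q$ and $\|e_\eps\|_{C^1}=O(\eps)$.
\end{lemma}

\begin{proof}
Write $\theta_0=\rho\,\diff z$ and $\theta_\eps=(\rho+\eps F)\,\diff z$, and let $\bar F(z,\eps)$ be the mean of $F$ over $\xi$. By inverting the Laplacian of the torus we obtain $F-\bar F=\sum_j\del_{\xi_j}G_j$, with each $G_j$ of mean zero. After substituting $\xi_j=\lambda x_j$, this reads
\[
F-\bar F=\lambda^{-1}\dvg\Big(\sum_jG_j\del_{x_j}\Big)+\lambda^{-1}F_1.
\]
Here $F_1=-\sum_j\del_{x_j}G_j$, with the derivatives taken at fixed $\xi$, again has mean zero. Treating $F_1$ in the same way gives
\[
\eps F=q+\dvg w,\qquad w=\cO(\eps^{n+1}),\qquad q=\eps\bar F+\cO(\eps^{2n+1}).
\]
So $\|w\|_{C^k}=O(\eps\lambda^{k-1})$ and $\|q\|_{C^2}=O(\eps)$. The function $q$ has integral zero and is supported in a fixed compact subset of $Q$. Integrating one variable at a time, as in the Poincar\'e lemma with compact supports, we write $q=\dvg\tilde w$ with $\tilde w$ compactly supported in $Q$ and $\|\tilde w\|_{C^2}=O(\eps)$.

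Let $\gamma_\tau$ and $\tilde\gamma_\tau$, $0\leq\tau\leq1$, be the flows of
\[
v_\tau=-\frac{w}{\rho+q+\tau\dvg w},\qquad\tilde v_\tau=-\frac{\tilde w}{\rho+\tau q}.
\]
Then $\gamma_1^*\theta_\eps=(\rho+q)\,\diff z$ and $\tilde\gamma_1^*((\rho+q)\,\diff z)=\theta_0$. For $k\leq2$ we have $\|v_\tau\|_{C^k}=O(\eps\lambda^{k-1})$ and $\|\tilde v_\tau\|_{C^k}=O(\eps)$. Both fields are bounded in $C^1$, so Gronwall's inequality gives the same estimates for $\gamma_\tau-\id$ and $\tilde\gamma_\tau-\id$. Hence $\chi_\eps=\gamma_1\circ\tilde\gamma_1$ has the first three properties.

For the last, Cartan's formula gives
\[
\gamma_1^*\beta-\beta\equiv\int_0^1\gamma_\tau^*(\iota_{v_\tau}\diff\beta)\,\diff\tau.
\]
The $C^1$ norm of the integrand is at most a constant times $\|v_\tau\|_{C^1}+\|v_\tau\|_{C^0}\|D^2\gamma_\tau\|_{C^0}$, which is $O(\eps)$. Pulling back by $\tilde\gamma_1$ preserves this bound and changes $\beta$ by $O(\eps)$ in $C^1$.
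\end{proof}

\subsection{Summing over frequencies}\label{summation}

\begin{proof}[Proof of Proposition \ref{local_model}]
Let $N$ be a large integer and put $\delta=N^{-1/n}$. For $k=0,\dots,N$ we construct a triangular $\phi_k$ and a $\psi_k\in\cD$, beginning with $\phi_0=\psi_0=\id$, such that
\begin{equation}\label{stage}
\psi_k^*\phi_k^*\theta=\theta,\qquad\|\phi_k-\id\|_{C^0}+\|\psi_k-\id\|_{C^1}<\delta.
\end{equation}
We keep track of the forms $\beta_k=\phi_k^*a+(1-k/N)\,h\,\diff x_0$.

Given $\phi_k$ and $\psi_k$, apply Lemma \ref{layer} to $\phi=\phi_k$. Then apply Lemma \ref{moser_lemma} with $\theta_0=\phi_k^*\theta$, $\theta_\eps=\phi_\eps^*\theta$ and $\beta=\beta_k$. Put $\phi_{k+1}=\phi_\eps$ and $\psi_{k+1}=\chi_\eps\circ\psi_k$. For small $\eps$ these satisfy (\ref{stage}). Since $\delta^n=1/N$, we have $\beta_{k+1}\equiv\beta_k+b_\eps$, and so
\[
\psi_{k+1}^*\beta_{k+1}\equiv\psi_k^*\beta_k+e_{k+1}+c_{k+1},
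\qquad e_{k+1}=\psi_k^*e_\eps,\quad c_{k+1}=\psi_{k+1}^*b_\eps.
\]
Choose $\eps$ so small that, in addition, $\|e_{k+1}\|_{C^1}\leq\delta/N$, $|D^2\psi_{k+1}|\leq\lambda$, and the frequency $\lambda_{k+1}=\lambda$ is at least $2\lambda_k$ (with $\lambda_0=1$). By (\ref{stage}), $D\psi_{k+1}$ is bounded by a dimensional constant. So (\ref{layer_bounds}) gives
\[
|c_{k+1}|\leq C'\delta\lambda_{k+1}^{-\alpha},\qquad|Dc_{k+1}|\leq C'\delta\lambda_{k+1}^{1-\alpha},
\]
with $C'$ independent of $k$ and $N$.

Now let $\Phi=\phi_N\circ\psi_N$. It preserves $\theta$, is uniformly within $\delta$ of the identity, and satisfies
\[
\Phi^*a=\psi_N^*\beta_N\equiv a+h\,\diff x_0+b,\qquad b=\sum_{k=1}^N(e_k+c_k).
\]
The sum of the $e_k$ has $C^1$ norm at most $\delta$. Because $\lambda_{k+1}\geq2\lambda_k$ and $0<\alpha<1$, we have $\sum|c_k|\leq C''\delta$ and
\[
\sum_k|c_k(z)-c_k(z')|\leq C'\delta\sum_k\min\left(2\lambda_k^{-\alpha},\,\lambda_k^{1-\alpha}|z-z'|\right)\leq C''\delta\,|z-z'|^\alpha.
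\]
To obtain the last inequality, split the sum where $\lambda_k|z-z'|$ passes $1$ and compare each part with a geometric series. The constant $C''$ is independent of $N$. Hence $\|b\|_{C^\alpha}=O(N^{-1/n})$, which is as small as we please.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{approximation}.

\subsection{Further questions}

Suppose that $\omega_A$ has constant rank $2k$, with $0<k<n-1$. By Lemma \ref{rigidity}, its orbit is not dense in the space of connections for any H\"older exponent greater than $k/(k+1)$. It is natural to ask whether it is dense at that exponent. The construction above does not apply as it stands. The intermediate connections have larger rank, so their normal forms contain further terms besides $H\,\diff x_0$, and Lemma \ref{solve} does not absorb the errors these create.

{\small
\begin{thebibliography}{MvDN23}

\bibitem[Arn89]{arnold}
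V.~I. Arnold.
\emph{Mathematical methods of classical mechanics}.
Second edition, Springer, 1989.

\bibitem[BN11a]{bn1}
H.~Brezis and H.-M. Nguyen.
On the distributional Jacobian of maps from $S^N$ into $S^N$ in fractional Sobolev and H\"older spaces.
\emph{Ann. of Math.} 173 (2011), 1141--1183.

\bibitem[BN11b]{bn2}
H.~Brezis and H.-M. Nguyen.
The Jacobian determinant revisited.
\emph{Invent. Math.} 185 (2011), 17--54.

\bibitem[DR20]{diez-ratiu}
T.~Diez and T.~S. Ratiu.
Group-valued momentum maps for actions of automorphism groups.
arXiv:2002.01273.

\bibitem[EPP25]{epp}
A.~Enciso, J.~Pe\~nafiel-Tom\'as and D.~Peralta-Salas.
Steady 3d Euler flows via a topology-preserving convex integration scheme.
arXiv:2501.13632.

\bibitem[EPT16]{ept}
A.~Enciso, D.~Peralta-Salas and F.~Torres de Lizaur.
Helicity is the only integral invariant of volume-preserving transformations.
\emph{Proc. Natl. Acad. Sci. USA} 113 (2016), 2035--2040.

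\bibitem[Fin11]{fine}
J.~Fine.
The Hamiltonian geometry of the space of unitary connections with symplectic curvature.
arXiv:1101.2420.

\bibitem[GS26]{giardi-szekelyhidi}
M.~Giardi and L.~Sz\'ekelyhidi Jr.
$C^{1/5^-}$ convex integration solutions of ideal MHD.
arXiv:2604.12091.

\bibitem[Gro86]{gromov}
M.~Gromov.
\emph{Partial differential relations}.
Springer, 1986.

\bibitem[HV24]{haller-vizman}
S.~Haller and C.~Vizman.
A dual pair for the group of volume preserving diffeomorphisms.
arXiv:2405.10737.

\bibitem[MvDN22]{mvdn}
P.~Massot, F.~van Doorn and O.~Nash.
Formalising the $h$-principle and sphere eversion.
arXiv:2210.07746.

\bibitem[McD87a]{mcduff-convex}
D.~McDuff.
Applications of convex integration to symplectic and contact geometry.
\emph{Ann. Inst. Fourier} 37 (1987), 107--133.

\bibitem[McD87b]{mcduff-examples}
D.~McDuff.
Examples of symplectic structures.
\emph{Invent. Math.} 89 (1987), 13--36.

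\bibitem[Mos65]{moser}
J.~Moser.
On the volume elements on a manifold.
\emph{Trans. Amer. Math. Soc.} 120 (1965), 286--294.

\bibitem[Nas54]{nash}
J.~Nash.
$C^1$ isometric imbeddings.
\emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem[Z\"us11]{zust}
R.~Z\"ust.
Integration of H\"older forms and currents in snowflake spaces.
\emph{Calc. Var. Partial Differential Equations} 40 (2011), 99--124.

\end{thebibliography}
}

\end{document}
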